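\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
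\newcommand{\cT}{\mathcal{T}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Matrix factorizations and categorical resolutions]
{Matrix factorizations and categorical resolutions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth and proper categorical resolutions of
singularities, in the differential $\ZZ/2\ZZ$-graded setting, over
an algebraically closed field of arbitrary characteristic. Every
variety is birational to a projective hypersurface that has such a
resolution, and every proper variety with isolated complete
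intersection singularities has one. There is no restriction on the
dimension, and neither resolution of singularities nor alterations
are used. The main step is an explicit compactification of the
critical locus of a Landau-Ginzburg model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the passage from varieties to
saturated (= smooth, proper and triangulated) dg categories. This
passage underlies the Landau-Ginzburg motivic measure of Lunts and
Schn\"urer \cite{LS2}, the categorical resolutions of Kuznetsov and
Lunts \cite{KL}, and the smooth categorical compactifications of
Efimov \cite{Ef}. All three rest on Hironaka's theorem, and Efimov
asks in the introduction of \cite{Ef} whether the assumption of
characteristic zero can be dropped. We show that in the setting of
\cite{LS2}, that is, for categories graded by $\ZZ_2=\ZZ/2\ZZ$, every
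function field has a saturated model, in every characteristic.

Let $k$ be an algebraically closed field. For a proper scheme $X$
over $k$ we denote by $\bP(X)\subset\bD(X)$ the differential
$\ZZ_2$-graded categories obtained from $\Perf(X)\subset D^b(X)$ by
reducing the grading modulo two. A \textbf{periodic resolution} of
$X$ is a saturated differential $\ZZ_2$-graded category $\cC$
together with a factorization
\begin{equation*}
\bP(X)\xrightarrow{\ \pi^*\ }\cC\xrightarrow{\ \pi_*\ }\bD(X)
\end{equation*}
of the inclusion. Here $\pi_*$ is a localization whose kernel is
generated by one object, and $\pi^*$ is fully faithful and both left
and right adjoint to $\pi_*$ (see Definition~\ref{d:resolution}). So
$\cC$ is at the same time a weakly crepant categorical resolution in
the sense of \cite{Ku, KL} and a smooth categorical compactification
in the sense of \cite{Ef}. Our main result is the following.

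\begin{theorem}[see Theorems~\ref{t:birational} and \ref{t:isolated}]
\label{t:main}
Let $k$ be an algebraically closed field of arbitrary characteristic.
\begin{enumerate}
\item Every variety over $k$ is birational to a projective
hypersurface that has a periodic resolution.
\item Every proper variety over $k$ whose singularities are isolated
complete intersection singularities has a periodic resolution.
\end{enumerate}
\end{theorem}

Both parts are deduced from a more precise statement. We write
$\MF(Y,W)$ for the idempotent complete dg category of matrix
factorizations of a function $W$ on a smooth variety $Y$.

\begin{theorem}[see Theorem~\ref{t:LG}]
\label{t:LG-intro}
Let $X=V(f_1,\dots,f_c)\subset\PP^n$ be a complete intersection.
Assume that there is a homogeneous ideal $I$ such that
$f_1,\dots,f_c\in I^2$ and $X\setminus V(I)$ is smooth. Then $X$ has
a periodic resolution of the form $\MF(Y,W)$, where $Y$ is the
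complement of a finite set in a smooth toric variety.
\end{theorem}

The locus $V(I)$ may have any dimension and any singularities, and
$X$ need not be reduced.

We explain the idea of the proof for a hypersurface
$X=V(f)\subset\Aff^n$ that is singular only at the origin. The
periodic derived category of $X$ is the category of matrix
factorizations of $w=pf(z)$ on $\Aff^n_z\times\Aff^1_p$
(Proposition~\ref{p:zero-locus}). The critical locus of $w$ is the
union of $X$ and the $p$-axis. The morphism spaces between objects
supported at the origin can be infinite dimensional because the
$p$-axis is not complete. The substitution $p=1/s$, $z=sy$ adds the
missing point, and $w=f(sy)/s$ stays regular. However, it also
creates new critical points along the divisor $s=0$, and these again
form a non-complete set. We remove them, up to a finite set, by
adding a general polynomial $h(y)$ of high order. Where $s\neq0$, the
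term $h(y)=h(pz)$ vanishes to high order on the critical locus of
$w$. It can therefore be absorbed by an \'etale change of
coordinates, and it does not change the category there. This term has
the wrong weight with respect to $p$, which is why we obtain a
$\ZZ_2$-graded category and not a $\ZZ$-graded one.

If the singular locus is itself singular, the analogous substitution
would make the ambient space singular. We impose it by Lagrange
multipliers instead. The assumption $f_j\in I^2$ ensures that the
multipliers vanish on the critical locus, so that they do not run off
to infinity (Proposition~\ref{p:compactification}). The resulting
category is saturated by an argument of \cite{LS2} which works in any
characteristic (Proposition~\ref{p:saturated}). Part~(a) of
Theorem~\ref{t:main} then follows by choosing a suitably degenerate
projection (Lemma~\ref{l:model}), and part~(b) by gluing categories
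along the singularity category.

Let us comment on earlier work. Lunts \cite{Lu} proved that $D^b(X)$
is smooth over any perfect field, so the difficulty is to achieve
smoothness and properness together. The idea of resolving a complete
intersection by partially compactifying its Landau-Ginzburg model is
not ours. It is developed by Favero and Kelly \cite{FK} for graded
models that have a suitable toric compactification; see also
\cite{Cr}. What is new here is the use of Lagrange multipliers and of
a perturbation of the potential to produce such a compactification.
Perturbations of high order are familiar from Iomdin's work on
non-isolated singularities \cite{Io}, and the change of coordinates
is a form of Tougeron's implicit function theorem \cite{To}.

In positive characteristic, classical resolutions are known in
dimension at most three \cite{CP}, and alterations exist in every
dimension \cite{dJ}. Perry and Schreieder \cite{PS} have recently
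outlined a proof of resolution when the characteristic is large
compared with the dimension. Further resolution results have been
announced \cite{Hu, Res}; we have not examined them and do not use
them. Whenever a sufficiently strong classical resolution theorem is
available, the method of \cite{KL} gives $\ZZ$-graded categorical
resolutions. Our construction is independent of all these results and
is the same in every characteristic. It does not cover arbitrary
singularities, see Remark~\ref{r:limits}.

\section{Dg categories and periodic resolutions}
\label{sec:dg}

Throughout, $k$ is an algebraically closed field of arbitrary
characteristic. Schemes are separated and of finite type over $k$,
and a variety is an integral scheme. Unless we say otherwise, dg
stands for differential $\ZZ_2$-graded. Functors, modules, tensor
products and fiber products are understood in the derived sense. We
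use the terminology of \cite[section~2]{LS2}. Thus a dg category is
\textbf{triangulated} if it is pretriangulated and idempotent
complete. It is then called \textbf{proper} if it has a classical
generator and its morphism complexes have finite dimensional
cohomology, \textbf{smooth} if its diagonal bimodule is perfect, and
\textbf{saturated} if it is smooth and proper. Objects are said to
generate a triangulated dg category if they generate it as a thick
subcategory.

\subsection{Localizations}

Let $\cK$ be a thick subcategory of a triangulated dg category $\cC$.
We write $\cQ=\cC/\cK$ for the triangulated envelope of the dg
quotient and call $\cC\to\cQ$ a \textbf{localization}. Its kernel is
$\cK$. We use the following standard facts, see \cite{Dr} and
\cite[section~3]{Ef}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1}
There is a triangle of $\cC$-bimodules
$\cC\otimes_\cK\cC\to\cC\to\cQ$. In particular
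$\cC(x,y)\cong\cQ(x,y)$ if $\cC(x,\cK)=0$ or $\cC(\cK,y)=0$.
\item\label{L2}
We have $\cQ\otimes_\cC\cQ\cong\cQ$. In particular $\cQ$ is smooth if
$\cC$ is.
\item\label{L3}
For every $q\in\cQ$ the object $q\oplus q[1]$ lifts to $\cC$. A set
of objects of $\cC$ whose image generates $\cQ$ generates $\cC$
together with $\cK$.
\end{enumerate}

\subsection{Gluing}

We call two subcategories $\cP$ and $\cK$ \textbf{orthogonal} if all
morphism complexes between them, in both directions, are acyclic.

\begin{lemma}
\label{l:fiber-product}
Let $\cA\to\cS\leftarrow\cB$ be localizations with kernels $\cP$ and
$\cK$, and let $\cC=\cA\times_\cS\cB$. Then $\cP$ and $\cK$ are
orthogonal subcategories of $\cC$, and the projections induce
equivalences $\cC/\cK\cong\cA$ and $\cC/\cP\cong\cB$.
\end{lemma}

\begin{proof}
The embeddings are $p\mapsto(p,0)$ and $\kappa\mapsto(0,\kappa)$.
Morphism complexes in $\cC$ are the fiber products of those in $\cA$
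and $\cB$ over those in $\cS$. Hence $\cP$ and $\cK$ are orthogonal,
and $\cC\to\cB$ is an isomorphism on morphisms from and to objects of
$\cK$. Therefore $\cC\otimes_\cK\cC\cong\cB\otimes_\cK\cB$ as
$\cC$-bimodules. By \ref{L1} the latter is the fiber of $\cB\to\cS$,
which is the fiber of $\cC\to\cA$. So $\cC/\cK\to\cA$ is fully
faithful. Its image contains $a\oplus a[1]$ for every $a\in\cA$, by
\ref{L3} for $\cB\to\cS$, so it is an equivalence. The other
statement is symmetric.
\end{proof}

\begin{lemma}
\label{l:MV}
Let $\cP$ and $\cK$ be orthogonal thick subcategories of a
triangulated dg category $\cC$. Put $\cA=\cC/\cK$, $\cB=\cC/\cP$ and
$\cS=\cC/\langle\cP,\cK\rangle$.
\begin{enumerate}
\item\label{MV-a}
The functors $\cP\to\cA$ and $\cK\to\cB$ are fully faithful with
quotient $\cS$, and $\cC\to\cA\times_\cS\cB$ is an equivalence.
\item\label{MV-b}
The category $\cC$ is smooth if and only if $\cA$ and $\cB$ are
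smooth and $\cS$ is perfect as an $\cA$-$\cB$-bimodule and as a
$\cB$-$\cA$-bimodule.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \ref{MV-a}. The first claim follows from \ref{L1}, which
also gives $\cC\otimes_\cK\cC\cong\cB\otimes_\cK\cB$. So there is a
triangle of $\cC$-bimodules
\begin{equation}
\label{eq:MV}
\cC\to\cA\oplus\cB\to\cS,
\end{equation}
and $\cC\to\cA\times_\cS\cB$ is fully faithful. Its image contains
$\cK$ and generates the quotient $\cA$. It is an equivalence by
Lemma~\ref{l:fiber-product} and \ref{L3}.

We prove \ref{MV-b}. Let $\cE$ be any dg category and let $M$, $N$ be
$\cC\otimes\cE$-modules. Denote extension of scalars by a subscript.
Tensoring $N$ with \eqref{eq:MV} gives a triangle
\begin{equation*}
\Hom(M,N)\to\Hom(M_\cA,N_\cA)\oplus\Hom(M_\cB,N_\cB)
\to\Hom(M_\cS,N_\cS).
\end{equation*}
Extension of scalars preserves direct sums and compact objects. Hence
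$M$ is perfect if and only if $M_\cA$ and $M_\cB$ are. We apply this
in both variables of the diagonal bimodule. It follows that $\cC$ is
smooth if and only if the four bimodules
\begin{equation*}
\cA\otimes_\cC\cA,\qquad \cB\otimes_\cC\cB,\qquad
\cA\otimes_\cC\cB,\qquad \cB\otimes_\cC\cA
\end{equation*}
are perfect. The first two are the diagonal bimodules of $\cA$ and
$\cB$, by \ref{L2}. Tensoring \eqref{eq:MV} with $\cA$ on either side
and using \ref{L2} shows that the natural maps from the last two to
$\cS$ are isomorphisms.
\end{proof}

\subsection{Periodic resolutions}

The \textbf{folding} of a differential $\ZZ$-graded category is
obtained by reducing the grading modulo two and passing to the
triangulated envelope. This is extension of scalars to
$k[\beta^{\pm1}]$ with $\deg\beta=2$. So it preserves fully faithful
functors, localizations, generators and smoothness. For a scheme $X$
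we denote the foldings of $\Perf(X)$ and of
$D^b(X)=D^b(\operatorname{Coh}X)$ by $\bP(X)$ and $\bD(X)$. By
\cite[Thm.~6.3]{Lu}, $\bD(X)$ is smooth and has a classical
generator.

\begin{definition}
\label{d:resolution}
A \textbf{periodic resolution} of a proper scheme $X$ is a saturated
dg category $\cC$ with functors $\pi^*\colon\bP(X)\to\cC$ and
$\pi_*\colon\cC\to\bD(X)$ such that
\begin{enumerate}[label=(R\arabic*)]
\item $\pi_*\pi^*$ is isomorphic to the inclusion;
\item $\pi_*$ is a localization whose kernel $\cK$ has a classical
generator;
\item the image of $\pi^*$ is orthogonal to $\cK$.
\end{enumerate}
\end{definition}

For $F\in\bP(X)$ and $E\in\cC$ these conditions and \ref{L1} give
natural isomorphisms
\begin{equation*}
\Hom(\pi^*F,E)\cong\Hom(F,\pi_*E),\qquad
\Hom(E,\pi^*F)\cong\Hom(\pi_*E,F).
\end{equation*}
In particular $\pi^*$ is fully faithful.

\section{Matrix factorizations in arbitrary characteristic}
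\label{sec:MF}

The results of this section are known in characteristic zero. We
include proofs that do not depend on the characteristic.

A \textbf{Landau-Ginzburg model} is a smooth quasi-projective scheme
$Y$ with a flat morphism $W\colon Y\to\Aff^1$. We write $Y_0$ for the
zero fiber and $\Sing(W)$ for the zero locus of $dW$, with its
reduced structure. A coherent factorization is a $\ZZ_2$-graded
coherent sheaf with an odd endomorphism $d$ such that $d^2=W$. We
denote by $\MF(Y,W)$ the triangulated envelope of the dg quotient of
coherent factorizations by the totalizations of short exact
sequences.

\subsection{Supports}

For a closed subset $T\subset Y$ let $\MF_T(Y,W)$ be the kernel of
restriction to $Y\setminus T$. The following two facts hold over any
field.
\begin{enumerate}[label=(MF\arabic*)]
\item\label{MF1}
Every coherent factorization is isomorphic in $\MF(Y,W)$ to a locally
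free one. If $E$ is locally free, then $\Hom(E,F)$ is the \v{C}ech
complex of $\sHom(E,F)$ for a finite affine open covering
\cite[section~2]{LS1}.
\item\label{MF2}
Restriction $\MF(Y,W)\to\MF(Y\setminus T,W)$ is a localization, and
$\MF_T(Y,W)$ is generated by the coherent factorizations whose
underlying sheaves are supported on $T$ \cite[section~1.10]{EP}.
\end{enumerate}
A bounded complex of coherent sheaves on $Y_0$ becomes a coherent
factorization when its grading is reduced modulo two. This defines an
exact functor from $D^b(Y_0)$ to $\MF(Y,W)$.

\begin{lemma}
\label{l:supports}
Let $(Y,W)$ be a Landau-Ginzburg model and $T\subset Y$ a reduced
closed subscheme.
\begin{enumerate}
\item\label{s-a}
The category $\MF_T(Y,W)$ depends only on $T\cap\Sing(W)\cap Y_0$.
\item\label{s-b}
If $T\subset Y_0$, then $\MF_T(Y,W)$ is generated by the image of
$D^b(T)$. In particular it has a classical generator.
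\item\label{s-c}
Assume that $T\subset Y_0$, and let $\alpha\colon\tilde Y\to Y$ be an
\'etale morphism of quasi-projective schemes such that
$\alpha^{-1}(T)\to T$ is an isomorphism. Then $\alpha^*$ is an
isomorphism on $\Hom(E,F)$ whenever $E$ or $F$ lies in $\MF_T(Y,W)$,
and it induces an equivalence
$\MF_T(Y,W)\cong\MF_{\alpha^{-1}(T)}(\tilde Y,W\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any object $E$, the object $E\oplus E[1]$ is the cone of an
endomorphism of a coherent factorization. So in \ref{s-a}, and in the
first claim of \ref{s-c}, we only need to consider locally free
factorizations.

By \ref{MF1}, such an $E$ vanishes on an open set if and only if
$\sHom(E,E)$ is acyclic there. Multiplication by $W$ is homotopic to
zero on $E$, with homotopy one of the two components of $d$.
Differentiating $d^2=W$ in a local trivialization shows that the
partial derivatives of $W$ are locally homotopic to zero as well. So
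$\sHom(E,E)$ is acyclic outside $\Sing(W)\cap Y_0$. This proves
\ref{s-a}.

A coherent factorization supported on $T\subset Y_0$ has a finite
filtration by the powers of the ideal of $T$. On each subquotient
$d^2=0$, so the subquotient is an extension of two factorizations
with zero differential. Together with \ref{MF2} and the existence of
a classical generator of $D^b(T)$, this proves \ref{s-b}.

In \ref{s-c} the cohomology sheaves of $\sHom(E,F)$ are coherent and
supported on $T$. Pullback along $\alpha$ is exact, and it does not
change the cohomology groups of such sheaves because $\alpha$ is an
isomorphism over every infinitesimal neighborhood of $T$. The
spectral sequence of a finite \v{C}ech complex gives the first claim.
The second follows from the first and \ref{s-b}.
\end{proof}

\subsection{Smoothness and properness}

In positive characteristic $W$ need not be locally constant on
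$\Sing(W)$, so we have to assume this.

\begin{proposition}[{cf.\ \cite[Thms.~4.23, 4.24]{LS2}, \cite{LP}}]
\label{p:saturated}
Let $(Y,W)$ be a Landau-Ginzburg model such that $C=\Sing(W)$ is
proper over $k$ and contained in $Y_0$. Then $\MF(Y,W)$ is saturated.
\end{proposition}

\begin{proof}
The cohomology sheaves of $\sHom(E,F)$ are coherent and supported on
$C$, so $\Hom(E,F)$ has finite dimensional cohomology. There is a
classical generator by Lemma~\ref{l:supports}. So the category is
proper.

Let $W'(y_1,y_2)=W(y_1)-W(y_2)$. The external tensor product
\begin{equation}
\label{eq:boxtimes}
\MF(Y,W)\otimes\MF(Y,-W)\to\MF(Y\times Y,W')
\end{equation}
is fully faithful, by \ref{MF1} and the K\"unneth formula. We have
$\Sing(W')=C\times C$, so by Lemma~\ref{l:supports} the target is
generated by the image of $D^b(C\times C)$. Since $k$ is perfect,
$D^b(C\times C)$ is generated by the sheaves $\cG\boxtimes\cG'$ with
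$\cG$, $\cG'$ coherent on $C$ \cite[proof of Thm.~6.3]{Lu}. These lie
in the image of \eqref{eq:boxtimes} because $C\subset Y_0$. Hence
\eqref{eq:boxtimes} is a Morita equivalence.

Duality $F\mapsto F^\vee$ identifies $\MF(Y,-W)$ with the opposite of
$\MF(Y,W)$. The structure sheaf $\Delta_*\cO_Y$ of the diagonal is a
coherent factorization of $W'$. Adjunction gives an isomorphism of
bimodules
\begin{equation*}
\Hom(E\boxtimes F^\vee,\Delta_*\cO_Y)\cong
\Hom(E\otimes F^\vee,\cO_Y)\cong\Hom(E,F);
\end{equation*}
see the proof of \cite[Thm.~4.24]{LS2} for this computation in
explicit enhancements, which are defined over any field in
\cite[section~4.1]{LS2}. So the diagonal bimodule corresponds to a
representable module under \eqref{eq:boxtimes}, and it is perfect.
\end{proof}

\subsection{Coherent sheaves on a zero locus}
\label{sec:zero-locus}

Let $Z$ be a smooth quasi-projective variety and let $X\subset Z$ be
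the zero scheme of a regular section of a vector bundle $\cE$ of rank
$c\geq1$. Let $\rho\colon U=\Spec_Z\Sym\cE\to Z$ be the dual bundle.
The section defines a function $w$ on $U$, locally of the form
$\sum p_jf_j$. We call $(U,w)$ the \textbf{linear model} of $X$
attached to these data, and we view $X$ as a subscheme of the zero
section of $U$. Since $w$ vanishes on $U_X=\rho^{-1}(X)$, pullback
along $U_X\to X$ defines a functor
\begin{equation*}
\Phi\colon\bD(X)\to\MF(U,w).
\end{equation*}
The next statement is the periodic form of a theorem of Isik
\cite{Is} and Shipman \cite{Sh}.

\begin{proposition}
\label{p:zero-locus}
The functor $\Phi$ is an equivalence, and it maps $\bP(X)$ into
$\MF_X(U,w)$.
\end{proposition}

\begin{proof}
We have $\Sing(w)\subset U_X$. The category $D^b(U_X)$ is generated
by pullbacks from $X$, as one sees by restricting Beilinson's
generators from the projective completion of the vector bundle $U_X$.
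By Lemma~\ref{l:supports} the image of $\Phi$ generates.

We prove that $\Phi$ is fully faithful. It suffices to consider
morphisms between two coherent sheaves. By Mayer--Vietoris we can
assume that $Z=\Spec Q$ and $\cE$ is trivial, so that $X=\Spec R$
with $R=Q/(f_1,\dots,f_c)$ and $U=\Spec Q[p_1,\dots,p_c]$. Let $M$
and $N$ be finite $R$-modules. Then $\Phi(M)=M[p]$.

Give each $p_j$ degree two, and call a factorization graded if it is
a $\ZZ$-graded $Q[p]$-module and $d$ has degree one. Every finite
graded factorization is a quotient of one whose underlying module is
finite free. Since $Q[p]$ has finite global dimension, $M[p]$ has a
finite resolution by graded factorizations with finite projective
underlying modules. Let $E$ be its totalization. Then the cohomology
of $\Hom(\Phi M,\Phi N)$ is the direct sum of the spaces
\begin{equation*}
T^i(M)=H^i\Hom_{Q[p]}(E,N[p]),\qquad i\in\ZZ.
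\end{equation*}
The functor $\Phi$ factors through graded factorizations, so it
induces a morphism of $\delta$-functors $\Ext^i_R(M,N)\to T^i(M)$. We
have to show that this is an isomorphism.

All terms of the resolution, and $M[p]$ itself, are flat over $k[p]$.
Hence $\bar E=E/(p)E$ is a bounded complex of projective $Q$-modules
quasi-isomorphic to $M$. The $(p)$-adic filtration of
$\Hom_{Q[p]}(E,N[p])$ is finite in each degree, and its subquotients
are sums of complexes $\Hom_Q(\bar E,N)[-2m]$ with $m\geq0$. So
$T^i(M)=0$ for $i<0$. For $M=R$ we can use instead of $E$ the Koszul
factorization
\begin{equation}
\label{eq:Koszul}
Q[p]\otimes\Lambda(\theta_1,\dots,\theta_c),\qquad
d=\sum_j f_j\,\partial/\partial\theta_j+\sum_j p_j\theta_j,\qquad
\deg\theta_j=-1.
\end{equation}
Then $T^*(R)$ is the cohomology of the Koszul complex of
$p_1,\dots,p_c$ on $N[p]$, which is $N$ in degree zero. So our
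morphism is an isomorphism for $i<0$ and all $M$, and for free $M$
and all $i$. A free presentation of $M$ gives the case $i=0$, and
dimension shifting gives all $i>0$.

Finally, \eqref{eq:Koszul} is contractible wherever some $p_j$ is
invertible. A perfect complex is locally built from $\cO_X$, so its
image vanishes outside the zero section, and hence outside $X$.
\end{proof}

\section{Resolutions by Landau-Ginzburg models}
\label{sec:LG}

Let $X\subset\PP^n$ be the subscheme defined by a regular sequence
$f_1,\dots,f_c$ of homogeneous polynomials of positive degrees, where
$c\geq1$. We say that $X$ satisfies condition~\ref{Sq} if
\begin{enumerate}[label=(Sq)]
\item\label{Sq}
there is a homogeneous ideal $I\subset k[x_0,\dots,x_n]$ such that
$f_1,\dots,f_c\in I^2$ and $X\setminus V(I)$ is smooth.
\end{enumerate}
Then $V(I)$ is, as a set, the singular locus of $X$. For example, if
$g_1,\dots,g_c$ is any regular sequence of forms of positive degrees,
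then $V(g_1^2,\dots,g_c^2)$ satisfies \ref{Sq}.

\begin{theorem}
\label{t:LG}
Let $X\subset\PP^n$ be a complete intersection satisfying \ref{Sq}.
Then there is a Landau-Ginzburg model $(Y,W)$, with $Y$ the
complement of a finite set in a smooth toric variety, such that
$\MF(Y,W)$ is a periodic resolution of $X$.
\end{theorem}

\begin{proof}
Proposition~\ref{p:compactification} below provides such a model
$(Y,W)$ with $\Sing(W)$ proper and contained in $Y_0$. So
$\cC=\MF(Y,W)$ is saturated by Proposition~\ref{p:saturated}. It also
provides an open subset $Y^\circ\subset Y$, a linear model $(U,w)$ of
$X$, and \'etale morphisms
$Y^\circ\xleftarrow{\alpha}\tilde Y\xrightarrow{\psi}U$ with
$W\alpha=w\psi$ that are isomorphisms on critical loci.
Proposition~\ref{p:zero-locus} and Lemma~\ref{l:supports} give
equivalences
\begin{equation}
\label{eq:chain}
\bD(X)\xrightarrow{\ \Phi\ }\MF(U,w)\xrightarrow{\ \psi^*\ }
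\MF(\tilde Y,W\alpha)\xleftarrow{\ \alpha^*\ }\MF(Y^\circ,W).
\end{equation}
Define $\pi_*\colon\cC\to\bD(X)$ as restriction to $Y^\circ$ followed
by \eqref{eq:chain}. This is a localization by \ref{MF2}. By
Lemma~\ref{l:supports} its kernel is $\MF_B(Y,W)$ for
$B=\Sing(W)\setminus Y^\circ$, and has a classical generator.

Let $T\subset\Sing(W)\cap Y^\circ$ correspond to the subset
$X\subset\Sing(w)$. Then \eqref{eq:chain} maps $\bP(X)$ into
$\MF_T(Y^\circ,W)$. Since $T$ is proper, it is closed in $Y$. By
Lemma~\ref{l:supports}\ref{s-c}, restriction
$\MF_T(Y,W)\to\MF_T(Y^\circ,W)$ is an equivalence, and $\MF_T(Y,W)$
is orthogonal to the kernel of $\pi_*$. The inverse of this
equivalence defines $\pi^*$.
\end{proof}

\begin{remark}
The construction changes nothing over the smooth locus of $X$. There
is a morphism $Y\to\PP^n$ that maps $\Sing(W)$ onto $X$, with fibers
points over $X\setminus V(I)$ and $\PP^c$ over $V(I)$. The support
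$B$ of the kernel of $\pi_*$ lies over $V(I)$.
\end{remark}

Condition~\ref{Sq} puts no restriction on the birational type.

\begin{lemma}
\label{l:model}
Every variety is birational to an integral projective hypersurface
satisfying \ref{Sq}.
\end{lemma}

\begin{proof}
Let $K$ be the function field and $m$ its transcendence degree. If
$K$ is purely transcendental, take a hyperplane and $I=(1)$.
Otherwise $m\geq1$, and since $k$ is perfect,
$K=k(t_1,\dots,t_m)(\theta)$ with $\theta$ separable of degree
$d\geq2$ and integral over $k[t_1,\dots,t_m]$. For large $e$ its
minimal polynomial can be homogenized to
\begin{equation*}
G(x,T)=\sum_{i=0}^d A_i(x)T^{d-i},\qquad A_0=1,
\end{equation*}
where $A_i\in k[x_0,\dots,x_m]$ is homogeneous of degree $ie$. The
equation $G=0$ defines a subscheme $V$ of the total space of
$\cO_{\PP^m}(e)$. It is finite and flat over $\PP^m$ with generic
fiber $\Spec K$, so it is integral.

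Let $\delta\neq0$ be the product of $A_d$ and the discriminant of $G$
with respect to $T$, and let $r\geq2$ be its degree. Choose a linear
form $\ell(x_0,\dots,x_m)$ that does not divide $\delta$, and put
\begin{equation*}
\eta=\ell^{\,e+r-1}x_{m+1},\qquad
f=\sum_{i=0}^dA_i\,\delta^i\eta^{d-i}=\delta^d\,G(x,\eta/\delta),
\qquad I=(\delta,\eta).
\end{equation*}
Then $f$ is homogeneous of degree $d(e+r)$ and lies in
$I^d\subset I^2$. Let $X=V(f)\subset\PP^{m+1}$. At a point of $X$,
the equation $\delta=0$ implies $\eta=0$, and $\eta=0$ implies
$A_d\delta^d=0$ and hence $\delta=0$. So $X\setminus V(I)$ is the
open subset of $X$ where $\delta\ell\neq0$. The substitution
$T=\eta/\delta$ identifies it with the part of $V$ over
$\{\delta\ell\neq0\}$, which is \'etale over $\PP^m$. So \ref{Sq}
holds. Since $\delta$ and $\eta$ are coprime, $V(I)$ has codimension
two in $\PP^{m+1}$. Therefore $X$ is integral and birational to $V$.
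\end{proof}

\begin{theorem}
\label{t:birational}
Every variety over $k$ is birational to a projective hypersurface
that has a periodic resolution of the form $\MF(Y,W)$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{l:model} and Theorem~\ref{t:LG}.
\end{proof}

\begin{corollary}
Every variety has a smooth dense open subset $V$ for which there is a
localization $\MF(Y,W)\to\bP(V)$ such that $\MF(Y,W)$ is saturated
and the kernel has a classical generator.
\end{corollary}

\begin{proof}
Choose $V$ smooth and isomorphic to an open subset of the
hypersurface $X$ of Theorem~\ref{t:birational}. Compose $\pi_*$ with
the localization $\bD(X)\to\bD(V)=\bP(V)$. The kernel of the latter
is generated by a classical generator of $D^b(X\setminus V)$. Now use
\ref{L3}.
\end{proof}

\begin{remark}
\label{r:limits}
We do not prove that every proper variety has a categorical
resolution. Already the surface $V(x_1x_2x_3)\subset\PP^3$ does not
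satisfy \ref{Sq}. Our resolutions are not $\ZZ$-graded in general.
They also depend on choices, and we do not obtain a version of the
motivic measure of \cite{LS2} in positive characteristic.
\end{remark}

\section{Isolated singularities}
\label{sec:isolated}

We now move the resolutions of section~\ref{sec:LG} to other schemes
with the same singularities. First we produce projective models.

\begin{lemma}
\label{l:local-model}
Let $x$ be an isolated singular point of a scheme $X$ such that
$\cO_{X,x}$ is a complete intersection. Then there is a projective
complete intersection $X'$ satisfying \ref{Sq}, with exactly one
singular point $x'$, such that
$\hat\cO_{X',x'}\cong\hat\cO_{X,x}$.
\end{lemma}

\begin{proof}
Write $\hat\cO_{X,x}=k[[z_1,\dots,z_n]]/(g_1,\dots,g_c)$ with a
regular sequence in $(z)^2$. Isolated complete intersection
singularities are finitely determined in any characteristic
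\cite[Thm.~4.6]{GP}. This means that for some $d\geq3$ the quotient
does not change, up to isomorphism, if the $g_j$ are changed by
elements of $(z)^{d-1}$.

Let $I=(x_1,\dots,x_n)\subset k[x_0,\dots,x_n]$ and $x'=V(I)$. Let
$\tilde g_j$ be the form of degree $d$ obtained by homogenizing the
terms of $g_j$ of degree at most $d-2$. Let $H$ be the space of forms
of degree $d$ in $I^{d-1}$, and put $f_j=\tilde g_j+h_j$ with
$h_j\in H$. Then $f_j\in I^2$, and $X'=V(f_1,\dots,f_c)$ has the
required completion at $x'$. The space $H$ contains $x_i^{d-1}x_l$
for all $i\geq1$ and $l\geq0$, so it surjects onto the $1$-jets at
every point $\xi\neq x'$. The condition that all $f_j$ vanish at
$\xi$ with linearly dependent differentials therefore has codimension
$c+(n-c+1)>n$ in $H^c$. For general $h_j$ the scheme
$X'\setminus\{x'\}$ is thus smooth of dimension $n-c$.
\end{proof}

Let $X$ be a proper Gorenstein scheme whose singular locus $\Sigma$
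is finite. Put $\cA=\bD(X)$, $\cP=\bP(X)$ and $\cS=\cA/\cP$. Let
$\cT_0\subset\cT\subset\cA$ be the foldings of the categories
$\Perf_\Sigma(X)\subset D^b_\Sigma(X)$ of complexes with cohomology
supported on $\Sigma$. The pair $(\cT,\cT_0)$ depends only on the
completed local rings at the points of $\Sigma$, because completion
is an equivalence on complexes with finite length cohomology and
detects perfectness. Part~\ref{t-a} of the next lemma is due to Orlov
\cite{Or}.

\begin{lemma}
\label{l:torsion}
In this situation the following hold.
\begin{enumerate}
\item\label{t-a}
The subcategories $\cP$ and $\cT$ generate $\cA$, and
$\cT/\cT_0\to\cS$ is an equivalence.
\item\label{t-b}
For every $\sigma\in\cS$, the $\cA$-modules $\cS(-,\sigma)$ and
$\cS(\sigma,-)$ are obtained by extension of scalars from their
restrictions to $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove the corresponding statements before folding. The
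quotient of $D^b(X)$ by $D^b_\Sigma(X)$ is
$\Perf(X\setminus\Sigma)$, which is generated by $\Perf(X)$
\cite{TT}. This gives the first claim of \ref{t-a}.

Let $t\in D^b_\Sigma(X)$. Quasi-coherent complexes supported on
$\Sigma$ are compactly generated by $\Perf_\Sigma(X)$ \cite{TT}. So
$t$ is a filtered homotopy colimit of objects
$p_i\in\Perf_\Sigma(X)$. Consider the triangle of $D^b(X)$-modules
\begin{equation*}
\hocolim_i\Hom(-,p_i)\to\Hom(-,t)\to M.
\end{equation*}
The first term lies in the localizing subcategory generated by
$\Perf_\Sigma(X)$. The module $M$ vanishes on $\Perf(X)$, since
perfect complexes are compact. Hence $M$ is the module represented by
$t$ in $D^b(X)/\Perf(X)$. For the same reason its restriction to
$D^b_\Sigma(X)$ is the module represented by $t$ in
$D^b_\Sigma(X)/\Perf_\Sigma(X)$. This proves \ref{t-a}.

The triangle also shows that $M$ lies in the localizing subcategory
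generated by $D^b_\Sigma(X)$. The objects $t$ generate the quotient,
so \ref{t-b} holds for all modules $\cS(-,\sigma)$. Since $X$ is
Gorenstein, $\mathbf{R}\sHom(-,\cO_X)$ is a duality of $D^b(X)$ which
preserves $\Perf(X)$ and $D^b_\Sigma(X)$. This gives the claim for
$\cS(\sigma,-)$.
\end{proof}

\begin{theorem}
\label{t:isolated}
Let $X$ be a proper scheme over $k$ with finitely many singular
points, all of whose local rings are complete intersections. Then $X$
has a periodic resolution.
\end{theorem}

\begin{proof}
The scheme $X$ is Gorenstein, and we use the notation introduced
above. Let $X'$ be the disjoint union of the schemes given by
Lemma~\ref{l:local-model} for the points of $\Sigma$. We mark the
categories attached to $X'$ with a prime. The isomorphisms of
completed local rings and Lemma~\ref{l:torsion}\ref{t-a} identify the
functor $\cT'\to\cS'$ with $\cT\to\cS$.

By Theorem~\ref{t:LG}, applied to each of these schemes, $X'$ has a
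periodic resolution $\cC'$. Let $\cK$ be the kernel of
$\cC'\to\cA'$. View $\cP'$ as a subcategory of $\cC'$ and put
$\cB=\cC'/\cP'$. By Lemma~\ref{l:MV}\ref{MV-a} there is a
localization $\cB\to\cS$ with kernel $\cK$, and
$\cC'\cong\cA'\times_\cS\cB$. Define
\begin{equation*}
\cC=\cA\times_\cS\cB .
\end{equation*}
By Lemma~\ref{l:fiber-product}, the inclusion $\cP\to\cC$ and the
projection $\cC\to\cA$ satisfy (R1), (R2) and (R3). It remains to
show that $\cC$ is saturated.

Proper: Since $\cK$ and $\cA$ have classical generators, so does
$\cC$. The category $\cL=\cT\times_\cS\cB$ is a full subcategory of
both $\cC$ and $\cC'$. It contains $\cK$, and its image generates
$\cT$ by \ref{L3}. So $\cP$ and $\cL$ generate $\cC$, by \ref{L3} and
Lemma~\ref{l:torsion}\ref{t-a}. Morphism spaces in $\cL$ are finite
dimensional because $\cC'$ is proper. Morphisms from and to objects
of $\cP$ can be computed in $\cA$, and they are finite dimensional
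because $X$ is proper and Gorenstein.

Smooth: We check the criterion of Lemma~\ref{l:MV}\ref{MV-b}. The
category $\cA$ is smooth by \cite[Thm.~6.3]{Lu}. Since $\cC'$ is
smooth, the same criterion shows that $\cB$ is smooth and that $\cS$
is perfect as an $\cA'$-$\cB$-bimodule. By
Lemma~\ref{l:torsion}\ref{t-b}, this bimodule and the
$\cA$-$\cB$-bimodule $\cS$ are both obtained by extension of scalars
from the $\cT$-$\cB$-bimodule $\cS$. Extension of scalars along a
fully faithful functor is fully faithful and commutes with direct
sums, so it reflects perfectness as well as preserving it. Hence
$\cS$ is perfect as an $\cA$-$\cB$-bimodule. The same argument
applies with the two sides exchanged.
\end{proof}

\section{Compactification}
\label{sec:compactification}

\begin{proposition}
\label{p:compactification}
Let $X\subset\PP^n$ be a complete intersection satisfying \ref{Sq}.
Then there exist a Landau-Ginzburg model $(Y,W)$, an open subset
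$Y^\circ\subset Y$, a linear model $(U,w)$ of $X$, and \'etale
morphisms of quasi-projective schemes
\begin{equation*}
Y^\circ\xleftarrow{\ \alpha\ }\tilde Y\xrightarrow{\ \psi\ }U
\end{equation*}
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{c-i}
$Y$ is the complement of a finite set in a smooth toric variety.
\item\label{c-ii}
$\Sing(W)$ is proper over $k$ and contained in $Y_0$.
\item\label{c-iii}
$W\alpha=w\psi$.
\item\label{c-iv}
$\alpha$ and $\psi$ induce isomorphisms from $\Sing(W\alpha)$ onto
$\Sing(W)\cap Y^\circ$ and onto $\Sing(w)$.
\end{enumerate}
\end{proposition}

We need an algebraic and equivariant form of Tougeron's lemma
\cite{To}.

\begin{lemma}
\label{l:Tougeron}
Let $S=k[z_1,\dots,z_m]$ be $\ZZ$-graded with homogeneous variables,
so that $\Gm$ acts on $V=\Spec S$. Let $w\in S$ have degree zero, let
$J$ be the ideal of its partial derivatives, and let $C=V(J)$. Let
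$h\in J^3$ have degree zero. Then there are a representation $M$ of
$\Gm$, an invariant locally closed subscheme $V'\subset V\times M$
containing $C\times\{0\}$, and an equivariant morphism
$\psi\colon V'\to V$ with the following properties. The projection
$\alpha\colon V'\to V$ and $\psi$ are \'etale,
\begin{equation*}
w\psi=(w+h)\alpha,\qquad \alpha^{-1}(C)=\psi^{-1}(C)=C\times\{0\},
\end{equation*}
and $\alpha$ and $\psi$ agree on $C\times\{0\}$.
\end{lemma}

\begin{proof}
Let $g$ be the column vector of the partial derivatives of $w$. Put
$a_i=\deg z_i$, so that $\deg g_i=-a_i$. Let $v$ be a second set of
variables of the same degrees. We can write
\begin{equation*}
w(z+v)=w(z)+g^{t}v+v^{t}B(z,v)\,v,\qquad h=g^{t}H(z)\,g,
\end{equation*}
where $B_{ij}\in k[z,v]$ has degree $-a_i-a_j$ and $H_{ij}\in J$ has
degree $a_i+a_j$. Let $M$ be the space of $m\times m$ matrices $T$,
where the coordinate $T_{ij}$ has degree $a_i+a_j$. The homogeneous
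equations
\begin{equation}
\label{eq:implicit}
T+T^{t}B(z,Tg)\,T=H(z)
\end{equation}
define an invariant closed subscheme $V_1\subset V\times M$
containing $C\times\{0\}$. Define $\psi(z,T)=z+Tg(z)$. Multiplying
\eqref{eq:implicit} by $g^t$ on the left and by $g$ on the right
gives $w\psi=(w+h)\alpha$ on $V_1$.

At $T=0$ the derivative of the left side of \eqref{eq:implicit} with
respect to $T$ is the identity. So $\alpha\colon V_1\to V$ is \'etale
along $C\times\{0\}$. Both $T$ and $g$ vanish on $C\times\{0\}$, so
$\psi=\alpha$ and $d\psi=d\alpha$ there, and $\psi$ is \'etale along
$C\times\{0\}$ as well. Let $V_2\subset V_1$ be the invariant open
subset where both morphisms are \'etale. A section of a separated
\'etale morphism is an open and closed embedding. Hence
$C\times\{0\}$ is open and closed in each of the two preimages of $C$
in $V_2$. Remove the remaining parts of these preimages to obtain
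$V'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compactification}]
Let $d_j=\deg f_j$. Choose homogeneous generators $b_1,\dots,b_m$ of
$I$, and an integer $l\geq2+\max_i\deg b_i$. Put
$\Sigma=V(I)\subset\PP^n$.

\textbf{Step 1: The ambient space.}
Introduce variables with bidegrees
\begin{equation*}
\deg x_i=(1,0),\qquad \deg p_j=(-d_j,1),\qquad \deg s=(0,1)
\end{equation*}
for $0\leq i\leq n$ and $1\leq j\leq c$. The quotient of
$\{x\neq0,\ (p,s)\neq0\}$ by $\Gm^2$ is a $\PP^c$-bundle $P$ over
$\PP^n$. The monomials $s^l$ and $(p_jx_i^{d_j})^l$ have bidegree
$(0,l)$ and have no common zero on $P$. Let $\phi_1,\dots,\phi_r$ be
the products of one of these monomials with one of $b_1,\dots,b_m$.
Then $\phi_a$ has bidegree $(e_a,l)$ with $0\leq e_a\leq l-2$, and
the common zero set of the $\phi_a$ is the preimage $P_\Sigma$ of
$\Sigma$. Since $f_j\in I^2$, and since all products $s^lb_i$ occur
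among the $\phi_a$, we can write
\begin{equation}
\label{eq:square}
s^{2l}\sum_jp_jf_j=\sum_{a,a'}c_{aa'}\,\phi_a\phi_{a'}
\end{equation}
with polynomials $c_{aa'}(x,p)$ of bidegree $(-e_a-e_{a'},1)$.

Add variables $y_a$ and $q_a$, for $1\leq a\leq r$, with
\begin{equation*}
\deg y_a=(e_a,-l),\qquad\deg q_a=(-e_a,-l).
\end{equation*}
They are the fiber coordinates of a direct sum of line bundles
$Y'\to P$. The total space $Y'$ is a smooth quasi-projective toric
variety. The polynomial
\begin{equation*}
W'=s^{2l-1}\sum_{a,a'}c_{aa'}\,y_ay_{a'}
+\sum_aq_a\,(s^{2l}y_a-\phi_a)
\end{equation*}
has bidegree $(0,0)$, so it is a regular function on $Y'$.

\textbf{Step 2: The open part.}
Let $U=\{s\neq0\}\subset Y'$ and $w=W'|_U$. We set $s=1$. Then $U$ is
the quotient by $\Gm$ of the open subset $\{x\neq0\}$ of $V=\Spec S$,
where $S=k[x,p,y,q]$ is graded by the first degree. The polynomials
\begin{equation*}
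y'_a=y_a-\phi_a,\qquad
q'_a=q_a+\sum_{a'}\bigl(c_{aa'}\,y_{a'}+c_{a'a}\,\phi_{a'}\bigr)
\end{equation*}
form, together with $x$ and $p$, a new system of homogeneous
coordinates on $V$. By \eqref{eq:square},
\begin{equation*}
w=\sum_jp_jf_j+\sum_aq'_ay'_a.
\end{equation*}
Let $Z$ be the vector bundle over $\PP^n$ with coordinates $x,y'$.
Then $(f,y')$ is a regular section of a direct sum of line bundles on
$Z$, its zero scheme is $X$, and $(U,w)$ is the associated linear
model.

The critical locus of $w$ is given by $f=y'=q'=0$ and
$\sum p_j\,df_j=0$. If $x\notin\Sigma$, then $X$ is smooth at $x$,
and so $p=0$. If $x\in\Sigma$, then all $\phi_a$ vanish, and so
$y=q=0$. Therefore
\begin{equation}
\label{eq:N}
\Sing(w)\subset N:=\{p=0\}\cup\{y=q=0\}\subset Y'.
\end{equation}
The set $\{p=0\}$ lies in $U$, and the critical points of $W'$ on it
form the copy of $X$ in the zero section of the linear model. The set
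$\{y=q=0\}$ is the zero section $P$ of $Y'$, and the critical points
of $W'$ on it form $P_\Sigma$. Thus, as sets,
\begin{equation}
\label{eq:crit}
\Sing(W')\cap N=X\cup P_\Sigma .
\end{equation}
This set is proper over $k$, and $W'$ vanishes on it. There may be
further critical points on the divisor $s=0$. We remove them by
perturbing $W'$.

\textbf{Step 3: Functions that vanish on $N$.}
Let $u_1,\dots,u_t$ be the monomials of bidegree $(0,0)$ that are
linear in the variables $y,q$ and divisible by at least one $p_j$ and
at least one $x_i$. They are regular functions on $Y'$ that vanish on
$N$. We claim that at every point $\xi\in Y'\setminus N$ one of them
is nonzero, and that their differentials span the cotangent space.

Choose $i$ and $j$ with $x_ip_j\neq0$ at $\xi$. Let $v$ run through
the variables $y_a,q_a$. The bidegree of $v$ is $(\epsilon_v,-l)$
with $|\epsilon_v|\leq l-2$. The chart $\{x_ip_j\neq0\}$ is an affine
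space with coordinates
\begin{equation*}
u_v=v\,p_j^l\,x_i^{ld_j-\epsilon_v},\qquad
\frac{x_{i'}}{x_i},\qquad
\frac{p_{j'}x_i^{d_{j'}}}{p_jx_i^{d_j}},\qquad
\frac{s}{p_jx_i^{d_j}}\qquad (i'\neq i,\ j'\neq j).
\end{equation*}
Each $u_v$ is one of our monomials. So is the product of $u_v$ with
any of the listed fractions, because $l-1\geq1$ and
$(l-1)d_j-\epsilon_v\geq1$. Since $\xi\notin N$, some $u_v$ is
nonzero at $\xi$. So every coordinate of the chart is one of the
monomials, or a quotient of two of them whose denominator does not
vanish at $\xi$. This proves the claim.

Let $J\subset S$ be the ideal of the partial derivatives of $w$.
Viewed in $S$, the monomials $u_1,\dots,u_t$ vanish on $V(J)$. Where
$x\neq0$ this follows from \eqref{eq:N}, and where $x=0$ it follows
from their divisibility by some $x_i$. So we can fix $\nu\geq2$ with
\begin{equation}
\label{eq:J3}
(u_1,\dots,u_t)^\nu\subset J^3\quad\text{in }S.
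\end{equation}

\textbf{Step 4: The perturbation.}
Let $H$ be the space of functions on $Y'$ spanned by the monomials of
degrees $\nu$ and $\nu+1$ in $u_1,\dots,u_t$. For $\xi\notin N$ the
map $H\to T_\xi^*Y'$, $h\mapsto dh$, is surjective in any
characteristic. Indeed, if $u_i(\xi)\neq0$, then
\begin{equation*}
d(u_i^\nu u_{i'})-u_{i'}(\xi)\,d(u_i^\nu)=u_i(\xi)^\nu\,du_{i'}
\quad\text{at }\xi
\end{equation*}
for every $i'$. Hence the set of pairs
$(\xi,h)\in(Y'\setminus N)\times H$ with $d(W'+h)=0$ at $\xi$ is an
affine bundle over $Y'\setminus N$ of total dimension $\dim H$. For
general $h\in H$ the function $W'+h$ therefore has only finitely many
critical points outside $N$. Fix such an $h$, let $Y\subset Y'$ be
the complement of these points, and put
\begin{equation*}
W=(W'+h)|_Y,\qquad Y^\circ=Y\cap U.
\end{equation*}
The function $W$ is not constant, so it is flat, and \ref{c-i} holds.
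Since $\nu\geq2$, both $h$ and $dh$ vanish on $N$. So $\Sing(W)$ is
the set \eqref{eq:crit}, and $W$ vanishes on it. This proves
\ref{c-ii}. Moreover $\Sing(W)\cap Y^\circ=\Sing(w)$ by \eqref{eq:N}.

\textbf{Step 5: Removing the perturbation on the open part.}
By \eqref{eq:J3} we can apply Lemma~\ref{l:Tougeron} to $w,h\in S$.
We obtain $\alpha,\psi\colon V'\to V$. Let $V''\subset V'$ be the
invariant open subset of points that are mapped by $\psi$ into
$\{x\neq0\}$ and by $\alpha$ into the preimage of $Y^\circ$. It
contains $(V(J)\cap\{x\neq0\})\times\{0\}$. It is locally closed in
$\{x\neq0\}\times M$, which is a $\Gm$-torsor over a vector bundle on
$\PP^n$. So $\tilde Y=V''/\Gm$ is a quasi-projective scheme, and
$\alpha$ and $\psi$ descend to \'etale morphisms
$\tilde Y\to Y^\circ$ and $\tilde Y\to U$ satisfying \ref{c-iii}.
Since they are \'etale, $\Sing(W\alpha)$ is the preimage of
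$\Sing(W)\cap Y^\circ=\Sing(w)$ under either of them. By
Lemma~\ref{l:Tougeron} both map this preimage isomorphically onto
$\Sing(w)$. This proves \ref{c-iv}.
\end{proof}

\begin{thebibliography}{LS16b}

\bibitem[CP19]{CP}
V.~Cossart and O.~Piltant,
\emph{Resolution of singularities of arithmetical threefolds},
J. Algebra \textbf{529} (2019).

\bibitem[Cro25]{Cr}
C.~Crossley,
\emph{A categorical flop in dimension one},
arXiv:2505.06940.

\bibitem[dJ96]{dJ}
A.~J. de Jong,
\emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[Dri04]{Dr}
V.~Drinfeld,
\emph{DG quotients of DG categories},
J. Algebra \textbf{272} (2004).

\bibitem[Efi20]{Ef}
A.~I. Efimov,
\emph{Homotopy finiteness of some DG categories from algebraic
geometry}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1308.0135.

\bibitem[EP15]{EP}
A.~I. Efimov and L.~Positselski,
\emph{Coherent analogues of matrix factorizations and relative
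singularity categories}, Algebra Number Theory \textbf{9} (2015);
arXiv:1102.0261.

\bibitem[FK18]{FK}
D.~Favero and T.~L. Kelly,
\emph{Fractional Calabi-Yau categories from Landau-Ginzburg models},
Algebr. Geom. \textbf{5} (2018); arXiv:1610.04918.

\bibitem[GP19]{GP}
G.-M. Greuel and T.~H. Pham,
\emph{Finite determinacy of matrices and ideals},
J. Algebra \textbf{530} (2019); arXiv:1708.02442.

\bibitem[Hu26]{Hu}
Y.~Hu,
\emph{Introduction to universal equations and characteristic-free
resolution}, arXiv:2608.10272.

\bibitem[Iom74]{Io}
I.~N. Iomdin,
\emph{Complex surfaces with a one-dimensional set of singularities},
Siberian Math. J. \textbf{15} (1974).

\bibitem[Isi13]{Is}
M.~U. Isik,
\emph{Equivalence of the derived category of a variety with a
singularity category}, Int. Math. Res. Not. (2013).

\bibitem[Kuz08]{Ku}
A.~Kuznetsov,
\emph{Lefschetz decompositions and categorical resolutions of
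singularities}, Selecta Math. \textbf{13} (2008).

\bibitem[KL15]{KL}
A.~Kuznetsov and V.~A. Lunts,
\emph{Categorical resolutions of irrational singularities},
Int. Math. Res. Not. (2015).

\bibitem[LP13]{LP}
K.~H. Lin and D.~Pomerleano,
\emph{Global matrix factorizations},
Math. Res. Lett. \textbf{20} (2013); arXiv:1101.5847.

\bibitem[Lun10]{Lu}
V.~A. Lunts,
\emph{Categorical resolution of singularities},
J. Algebra \textbf{323} (2010).

\bibitem[LS16a]{LS1}
V.~A. Lunts and O.~M. Schn\"urer,
\emph{Matrix factorizations and semi-orthogonal decompositions for
blowing-ups}, J. Noncommut. Geom. \textbf{10} (2016).

\bibitem[LS16b]{LS2}
V.~A. Lunts and O.~M. Schn\"urer,
\emph{Matrix factorizations and motivic measures},
J. Noncommut. Geom. \textbf{10} (2016); arXiv:1310.7640.

\bibitem[Orl11]{Or}
D.~Orlov,
\emph{Formal completions and idempotent completions of triangulated
categories of singularities}, Adv. Math. \textbf{226} (2011).

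\bibitem[PS26]{PS}
A.~Perry and S.~Schreieder,
\emph{Resolution of singularities in large characteristic},
in: Report on the first Jane Street Math+AI Workshop,
arXiv:2612.50916.

\bibitem[Res26]{Res}
\emph{Resolutions}, Lean formalization, 2026,
\url{https://www.math.ias.edu/~bhatt/resolutions/},
as cited in arXiv:2612.34707.

\bibitem[Shi12]{Sh}
I.~Shipman,
\emph{A geometric approach to Orlov's theorem},
Compos. Math. \textbf{148} (2012).

\bibitem[TT90]{TT}
R.~W. Thomason and T.~Trobaugh,
\emph{Higher algebraic $K$-theory of schemes and of derived
categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[Tou68]{To}
J.-C. Tougeron,
\emph{Id\'eaux de fonctions diff\'erentiables I},
Ann. Inst. Fourier \textbf{18} (1968).

\end{thebibliography}

\end{document}
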